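\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Deformation of holomorphic maps along Hodge loci}
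\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a semiregular holomorphic map from a compact complex space to a compact K\"ahler manifold follows a deformation of the target exactly when its cycle class remains Hodge. The codimension, the singularities of the source, the fibers of the map and the base of the deformation are arbitrary. This extends a theorem of Nishinou on immersions of codimension one. For smooth K\"ahler sources we reach the same conclusion under a cohomological condition which, for immersions, is strictly weaker than semiregularity. For maps from smooth curves to surfaces we show that Nishinou's original condition suffices, after a finite base change, however the map ramifies.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pi\colon\mathfrak X\to S$ be a smooth proper family over a germ $(S,0)$ of a complex space, possibly singular or non-reduced. We assume that the central fiber $X$ is connected of dimension $n$, and that its Fr\"olicher spectral sequence degenerates at $E_1$. This holds when $X$ is K\"ahler. Let $C$ be a compact complex space of dimension $r<n$, put $p=n-r$, and let $\varphi\colon C\to X$ be a holomorphic map. The $r$-dimensional components of $C$, with their multiplicities, give a class
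\[
\gamma=\varphi_*[C]\in H^{2p}(X,\CC).
\]
The \emph{Hodge locus} $S_\gamma\subset S$ is the closed subspace on which the flat extension of $\gamma$ lies in the step $F^p$ of the Hodge filtration. We say that $\gamma$ \emph{remains Hodge} if $S_\gamma=S$. A \emph{deformation} of $\varphi$ over a germ $T\to S$ is a flat deformation $C_T$ of $C$ together with a $T$-map $C_T\to\mathfrak X\times_ST$ extending $\varphi$.

Bloch \cite{B} showed that a semiregular local complete intersection in a projective manifold deforms as long as its class remains Hodge. Nishinou \cite[Theorem 1]{N} obtained the analogous statement for maps in the following situation: $X$ is K\"ahler, $S$ is a disk, $p=1$, $\varphi$ is an immersion (a local embedding), and $C$ is smooth or a reduced curve. There semiregularity is the condition
\begin{equation}\label{eq:N}
H^{n-2}(X,\cK_X)\to H^{n-2}(C,\varphi^*\cK_X)\quad\text{is surjective}.
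\end{equation}

We first remove all of these restrictions. In Section \ref{sec:2} we attach to every $\varphi$ a linear map
\[
\sigma_\varphi\colon T^2_\varphi\to H^{p+1}(X,\Omega_X^{p-1})
\]
on its obstruction space, and call $\varphi$ semiregular if $\sigma_\varphi$ is injective. For immersions with local complete intersection branches, this is the notion defined in every codimension in \cite[Section 2]{N} (see Proposition \ref{prop:compare}).

\begin{thm}\label{thm:1}
Let $\varphi\colon C\to X$ be any semiregular holomorphic map. Then $\varphi$ has a deformation over $S$ if and only if $\gamma$ remains Hodge.
\end{thm}

This is the case $e=0$ of a result which needs no hypothesis on $\varphi$. Let $M\to S$ be the base of the formally semiuniversal deformation of $\varphi$ (see Section \ref{sec:5}). Its fiber $M_0$ over $0$ parametrizes deformations with fixed target. Let $\tau$ be the dimension of the tangent space of $M_0$.

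\begin{thm}\label{thm:2}
Put $e=\dim\ker\sigma_\varphi$. The map $M\to S$ factors through $S_\gamma$, and $M$ is isomorphic over $S_\gamma$ to a subspace of $S_\gamma\times(\CC^\tau,0)$ defined by $e$ equations. If $\dim M_0=\tau-e$, then $M$ is flat over $S_\gamma$.
\end{thm}

The map $\sigma_\varphi$ comes from the semiregularity map of Buchweitz and Flenner \cite{BF} for the complex $R\varphi_*\cO_C$. The idea of using this complex is due to Pridham \cite{P}. In the algebraic category he proved the formula of Proposition \ref{prop:main} below, by means of cyclic homology, and deduced reduced obstruction theories for proper morphisms. So for algebraic families Theorems \ref{thm:1} and \ref{thm:2} essentially follow from his work. In the analytic category, sheaves and subspaces over smooth bases were treated in \cite{BF}, and maps between K\"ahler manifolds were studied by Ran \cite{R} and, with fixed target, by Iacono \cite{I}. Our proof is a Chern--Weil computation with a curved superconnection. It is related to the method of Bandiera, Lepri and Manetti \cite{BLM} for sheaves on a fixed manifold.

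The next two results apply to maps which are not semiregular, and to our knowledge they are new for projective families too. For a smooth source, we define in Section \ref{sec:6} a subspace $W_\varphi$ of the obstruction space $H^1(C,\cN_\varphi)$. It is cut out using the relative cohomology of $\varphi$ in all degrees, whereas semiregularity uses only $H^{r+1,r-1}(X)$.

\begin{thm}\label{thm:3}
Let $X$ and $C$ be compact K\"ahler manifolds, with $C$ of pure dimension. Then Theorem \ref{thm:2} holds with $e=\dim W_\varphi$. In particular, if $W_\varphi=0$, then $\varphi$ has a deformation over $S$ if and only if $\gamma$ remains Hodge.

If $\varphi$ is an immersion, then $W_\varphi\subset\ker\sigma_\varphi$. There are embedded curves in surfaces with $W_\varphi=0$ and $\ker\sigma_\varphi\ne0$.
\end{thm}

Pairings of obstructions with cohomology of other degrees go back to Ran \cite{R} and Clemens \cite{C}. The closest statement is \cite[Theorem 12.1]{C}, where the kernel of $H^k(X)\to H^k(C)$ is assumed to deform as a Hodge substructure. In Theorem \ref{thm:3}, the only assumption on the family concerns the single class $\gamma$. For immersed divisors in manifolds with trivial canonical bundle, the condition $W_\varphi=0$ cannot be weakened at all (see Corollary \ref{cor:CY}).

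Finally, for a ramified map from a curve to a surface, condition \eqref{eq:N} does not control the obstruction space. Nevertheless, it still produces deformations.

\begin{thm}\label{thm:4}
Let $X$ be a compact K\"ahler surface and $S$ a disk. Let $\varphi\colon C\to X$ be any holomorphic map from a smooth compact curve, possibly disconnected, such that $H^0(X,\cK_X)\to H^0(C,\varphi^*\cK_X)$ is surjective. If $\gamma$ remains Hodge, then $\varphi$ has a deformation over $S$ after a base change $t\mapsto t^k$.
\end{thm}

Statements of this kind are known for K3 surfaces, see for example \cite{CGL}, and we use a dimension count as in that case. In Section \ref{sec:7} we show that the base change is needed, that the analogue of Theorem \ref{thm:4} fails for $n=3$, and that Theorem \ref{thm:1} fails without the assumption on the Fr\"olicher spectral sequence.

\section{Semiregularity for arbitrary maps}\label{sec:2}

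Throughout, $A$ is an Artin local $\cO_{S,0}$-algebra with residue field $\CC$ and maximal ideal $\fm$, and $X_A=\mathfrak X\times_S\Spec A$. A \emph{small extension} is a surjection $A'\to A$ of such algebras whose kernel $I$ is killed by the maximal ideal of $A'$. A subscript $0$ on a module or a homomorphism denotes reduction modulo the maximal ideal.

Let $\varphi_A\colon C_A\to X_A$ be a deformation of $\varphi$. Choose a finite open covering $\{U_i\}$ of $C$, and tuples $z_i$ of holomorphic functions on $C_A|_{U_i}$, such that $(\varphi_A,z_i)$ embeds $C_A|_{U_i}$ in $X_A\times\CC^{N_i}$ as a locally closed subspace. For $x\in C$, let $P_x$ be the local ring of
\[
X_A\times\prod_{i\,:\,x\in U_i}\CC^{N_i}
\]
at the image of $x$. An element of $P_x$ defines elements of $P_y$ for $y$ near $x$, since the set of indices can only grow. So the $P_x$ are the stalks of a sheaf $P$ of $\varphi^{-1}\cO_{X_A}$-algebras on $C$, and $P$ surjects onto $\cO_{C_A}$.

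Call a $P$-module \emph{free} if it is a direct sum of extensions by zero of sheaves $P|_U$, with $U$ open. Every $P$-module is a quotient of a free one, so there is a free resolution
\[
G=\bigl(\cdots\xrightarrow{s}G^{-2}\xrightarrow{s}G^{-1}\xrightarrow{s}G^0=P\bigr)
\]
of $\cO_{C_A}$. We call $(P,G)$ a \emph{presentation} of $\varphi_A$. By flatness over $A$, its reduction $(P_0,G_0)$ is a presentation of $\varphi$.

Now take $A=\CC$. Let $\mathrm{Rel}=\ker(G^{-1}\to P)$, and let $\mathrm{Kos}\subset \mathrm{Rel}$ be generated by the elements $s(a)b-s(b)a$. Let $\Omega_P$ be the free module on the differentials of the variables $z_i$, and $d\colon P\to\Omega_P$ the differential relative to $X$. The cotangent complex of Lichtenbaum and Schlessinger \cite{LS} is the complex of $\cO_C$-modules
\[
L=\bigl(\mathrm{Rel}/\mathrm{Kos}\longrightarrow G^{-1}\otimes_P\cO_C\xrightarrow{\,d\circ s\,}\Omega_P\otimes_P\cO_C\bigr)
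\]
in degrees $-2,-1,0$. There is a $\varphi^{-1}\cO_X$-linear chain map $\lambda\colon G\to L$, given in these three degrees by $s$, the projection, and $d$.

Any two presentations map to a third, obtained by taking all their variables and generators and adding further generators. The induced maps of the complexes $L$ commute with $\lambda$. They are quasi-isomorphisms by the usual stalkwise argument \cite[Section 2]{LS}: a redundant variable together with its equation, or a redundant generator of $G^{-1}$, adds an acyclic two-term complex. Hence, up to isomorphism, what follows does not depend on the presentation. The same comparison shows that $L$ has coherent cohomology, so that
\[
T^2_\varphi=\Ext^2_{\cO_C}(L,\cO_C)
\]
is finite dimensional.

By Grauert's coherence theorem, $E=R\varphi_*\cO_C$ is a perfect complex on $X$. Let $\at(E)\in\Ext^1(E,E\otimes\Omega_X^1)$ be its Atiyah class. For $\nu\in T^2_\varphi$, the composite $\nu\lambda\colon\cO_C\simeq G\to\cO_C[2]$ is a morphism in the derived category of $\varphi^{-1}\cO_X$-modules. It gives a class $R\varphi_*(\nu\lambda)\in\Ext^2_X(E,E)$.

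\begin{defn}
We put
\[
\sigma_\varphi(\nu)=\tr\bigl(\at(E)^{p-1}\circ R\varphi_*(\nu\lambda)\bigr)\in H^{p+1}(X,\Omega_X^{p-1}).
\]
The map $\varphi$ is \emph{semiregular} if $\sigma_\varphi$ is injective.
\end{defn}

Suppose that $\varphi$ is an immersion whose branches are local complete intersections of codimension $p$, with normal bundle $\cN_\varphi$. The differential $\varepsilon\colon\cN_\varphi^\vee\to\varphi^*\Omega^1_X$ and the duality trace $\varphi_*{\wedge^p}\cN_\varphi\to\cO_X[p]$ give a morphism
\begin{equation}\label{eq:Bloch}
\varphi_*\cN_\varphi=\varphi_*(\wedge^{p-1}\cN_\varphi^\vee\otimes\wedge^p\cN_\varphi)\to\Omega_X^{p-1}\otimes\varphi_*{\wedge^p}\cN_\varphi\to\Omega_X^{p-1}[p].
\end{equation}
The induced map on $H^1$ is Serre dual to the map $\wedge^{p-1}\varepsilon$ whose surjectivity defines semiregularity in \cite[Section 2]{N}. The following extends the comparison made for embeddings in \cite[Section 8]{BF}.

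\begin{prop}\label{prop:compare}
For such an immersion, $T^2_\varphi=H^1(C,\cN_\varphi)$, and $\sigma_\varphi$ is a nonzero constant multiple of the map induced by \eqref{eq:Bloch}. In particular, for $p=1$ semiregularity is equivalent to \eqref{eq:N}.
\end{prop}
\begin{proof}
No variables $z_i$ are needed, and $L\simeq\cN_\varphi^\vee[1]$. This gives the first claim. The map $\varphi$ is finite, so $E=\varphi_*\cO_C$. The morphism $\varphi_*\lambda\colon E\to\varphi_*\cN_\varphi^\vee[1]$ and the pairing of $\cN_\varphi$ with its dual define the first arrow in
\begin{equation}\label{eq:sheaf}
\varphi_*\cN_\varphi\to R\mathcal Hom(E,E)[1]\xrightarrow{\ \tr(\at(E)^{p-1}\circ\,\cdot\,)\ }\Omega_X^{p-1}[p],
\end{equation}
and $\sigma_\varphi$ is the induced map on $H^1$.

Since $\varphi_*\cN_\varphi$ is supported in codimension $p$, the sheaves $\mathcal Ext^i(\varphi_*\cN_\varphi,\Omega_X^{p-1})$ vanish for $i<p$. Thus \eqref{eq:Bloch} and \eqref{eq:sheaf} are global sections of $\mathcal Ext^p$, and can be compared locally on $X$. Locally both are sums over the branches. So we may assume that $C$ is the subspace $f_1=\dots=f_p=0$. Then both morphisms are determined by the induced maps from $\cN_\varphi$ to the local cohomology sheaf $\mathcal H^p_C(\Omega_X^{p-1})$.

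Resolve $\cO_C$ by the Koszul complex, with differential $\sum f_i\iota_i$, where the $\iota_i$ are the standard contractions. Up to sign, the Atiyah class is $\sum df_i\,\iota_i$, and a section $\nu$ of $\cN_\varphi$ acts as $\sum\nu(f_i)\iota_i$. Therefore
\[
\at(E)^{p-1}\circ\nu=\pm(p-1)!\sum_i(-1)^{i-1}\nu(f_i)\,df_1\wedge\cdots\widehat{df_i}\cdots\wedge df_p\cdot\iota_1\cdots\iota_p,
\]
with a sign depending only on $p$. The element $\iota_1\cdots\iota_p$ comes from the standard generator of $\mathcal Ext^p(\cO_C,\cO_X)=\wedge^p\cN_\varphi$. The composite of $R\mathcal Hom(\cO_C,\cO_X)\to R\mathcal Hom(\cO_C,\cO_C)$ with $\tr$ is evaluation at $1$, which is the duality trace. Hence \eqref{eq:sheaf} is $\pm(p-1)!$ times \eqref{eq:Bloch}.
\end{proof}

\section{Local calculation of the obstruction}\label{sec:3}

Fix a small extension $A'\to A$ with kernel $I$, and a deformation $\varphi_A$. Define $P$ as above, and define $P'$ by the same variables with $X_{A'}$ in place of $X_A$. Then $P'$ is flat over $A'$, and $P'/IP'=P$. When constructing $G$, take the generators on open sets so small that their images under $s$ lift over $A'$. This gives free $P'$-modules $G'^{k}$ lifting $G^{k}$, and $P'$-linear maps $s'$ lifting $s$.

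The square of $s'$ vanishes modulo $I$ and commutes with $s'$. So it is given by a chain map
\[
\kappa=s'^2\colon G_0\to G_0[2]\otimes I.
\]
Let $L$, with differential $d_L$, be the complex attached to $(P_0,G_0)$. The composite $G_0^{-2}\xrightarrow{\kappa}P_0\otimes I\to\cO_C\otimes I$ kills $s(G_0^{-3})$, so it factors through $\mathrm{Rel}$.

It also kills $\mathrm{Kos}$. Indeed, for germs $a,b$ of $G'^{-1}$, the element $w=s'(a)b-s'(b)a$ satisfies $s'w=0$. By exactness of $G$ we can write $s'c=w+w_1$ with $c\in G'^{-2}$ and $w_1\in IG'^{-1}$. Then $s'^2c=s'w_1$, which maps to zero in $\cO_C\otimes I$.

We obtain a homomorphism $o\colon L^{-2}\to\cO_C\otimes I$, and hence a class
\[
\ob\in T^2_\varphi\otimes I.
\]
By construction, $\ob\circ\lambda$ is the morphism $\cO_C\to\cO_C[2]\otimes I$ represented by $\kappa$.

\begin{prop}\label{prop:ob}
If $I_1\subset I$ is a subspace with $\ob\in T^2_\varphi\otimes I_1$, then $\varphi_A$ extends to a deformation over $A'/I_1$.
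\end{prop}
\begin{proof}
The construction commutes with reduction modulo $I_1$, so we may assume $\ob=0$ and $I_1=0$. Let $Q$ be the first term of an injective resolution of the $\cO_C$-module $\cO_C\otimes I$, and put $\bar Q=Q/(\cO_C\otimes I)$. A null homotopy of $o$ in this resolution gives homomorphisms $h_1\colon L^{-1}\to Q$ and $h_2\colon L^0\to\bar Q$ such that
\[
h_1d_L=-o,\qquad h_2d_L=h_1\ \text{ in }\bar Q.
\]
We apply $h_1$ to sections of $G'^{-1}$, and $h_2\circ d$ to sections of $P'$, through their reductions. Give $P'\oplus Q$ the ring structure with $Q^2=0$, and put
\[
B=\{(f,q)\in P'\oplus Q\mid h_2(df)=q\text{ in }\bar Q\}.
\]
This is a sheaf of $\varphi^{-1}\cO_{X_{A'}}$-algebras, and it is an extension of $P'$ by $\cO_C\otimes I$.

For $g\in IP'=P_0\otimes I$, write $\bar g$ for its image in $\cO_C\otimes I$. The elements
\[
\bigl(s'a+g,\ h_1(a)-\bar g\bigr),\qquad a\in G'^{-1},\quad g\in IP',
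\]
lie in $B$. They form an ideal $\mathcal J$, because $s'a+g$ acts as zero on $Q$. This ideal projects onto $\ker(P'\to\cO_{C_A})$.

We claim that the projection is injective on $\mathcal J$. Suppose $s'a+g=0$. By exactness of $G$, we have $a=s'c+a_1$ with $a_1\in IG'^{-1}$. Then $g=-s'^2c-s'a_1$, so $\bar g=-o(a_0)=h_1(a)$. This proves the claim, and we get an exact sequence
\[
0\to\cO_C\otimes I\to B/\mathcal J\to\cO_{C_A}\to0.
\]
Since $(g,0)\equiv(0,\bar g)$ modulo $\mathcal J$, the first arrow is the multiplication map. Hence $B/\mathcal J$ is flat over $A'$ and reduces to $\cO_{C_A}$.

It remains to see that $(C,B/\mathcal J)$ is a complex space. Let $y_1,\dots,y_N$ be the variables occurring in $P_x$, and lift $h_2(dy_k)$ to sections $q_k$ of $Q$ near $x$. On holomorphic functions on $X_{A'}\times\CC^N$, the formula
\[
f\mapsto\Bigl(f,\ \sum_k\frac{\partial f}{\partial y_k}\,q_k\Bigr)
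\]
defines an algebra homomorphism to $B/\mathcal J$ near $x$. It is surjective, because it is so modulo $I$. It makes $B/\mathcal J$ an extension of two coherent modules, so its kernel is coherent. Thus $(C,B/\mathcal J)$ is locally a subspace of $X_{A'}\times\CC^N$, compatibly with its map to $X_{A'}$.
\end{proof}

\section{Explicit description of the cycle class}\label{sec:4}

The relative de Rham complex of $X_A$ resolves the constant sheaf $A$. So its cohomology is $H^k(X)_A:=H^k(X,\CC)\otimes A$. We use the following consequence of the degeneration for $X$, which is proved by the length count in \cite[Th\'eor\`eme 5.5]{D}. The modules $H^b(X_A,\Omega^a_{X_A/A})$ are free and compatible with base change, and the Hodge to de Rham spectral sequence of $X_A/A$ degenerates. In particular, $F^aH^k(X)_A$ is a direct summand compatible with base change. It follows that the Hodge filtration over $S$ is given by subbundles, and $S_\gamma$ is defined as the zero space of $\gamma$ modulo $F^p$. It also follows that for a small extension we have an inclusion
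\begin{equation}\label{eq:incl}
H^{p+1}(X,\Omega_X^{p-1})\otimes I\subset H^{2p}(X)_{A'}/F^p.
\end{equation}

\begin{prop}\label{prop:main}
In the situation of Section \ref{sec:3}, the image of $\gamma$ in $H^{2p}(X)_{A'}/F^p$ is a nonzero constant multiple of $\sigma_\varphi(\ob)$.
\end{prop}

We first set up differential forms over $A$. Let $\cA^k$ be the sheaf of smooth complex $k$-forms on $X$, and put $\cA_A^k=\cA^k\otimes A$. By the description of deformations through integrable Beltrami differentials, $\cO_{X_A}$ can be realized as a subsheaf of algebras of $\cA_A^0$. Let $w$ be local holomorphic coordinates of $X_A$ over $A$, reducing to coordinates $x$ of $X$. We say that a form has type $(a,b)$ if it is a combination of products of $a$ of the $dw_i$ and $b$ of the $d\bar x_j$. Then $d=\partial+\db$, with components of bidegree $(1,0)$ and $(0,1)$, and $\db$ is $\cO_{X_A}$-linear. The forms of first degree at least $a$ make up a fine resolution $F^a\cA_A^\bullet$ of $\Omega^{\geq a}_{X_A/A}$. We make these choices over $A'$ and reduce them to $A$. The sheaf $\cA^0$ is flat over $\cO_X$ \cite{Ma}, so $\cA^0_{A'}$ is flat over $\cO_{X_{A'}}$ by the local criterion for flatness.

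Next we push $G'$ forward. We have $R^i\varphi_*=0$ for $i>2r$ on all sheaves. So the Godement resolution, truncated in degree $2r$, is a finite resolution by $\varphi_*$-acyclic sheaves, and the direct images of its terms are exact functors. Apply these functors to $G'$ and form the total object. We get a graded $\cO_{X_{A'}}$-module $\cF'$ with an endomorphism $\delta$ of degree one. By exactness, $\cF'$ is flat over $A'$, the complex $\cF_0$ represents $E$, and $\delta^2$ is the map induced by $\kappa$. Thus $\delta^2$ represents $R\varphi_*(\ob\circ\lambda)$. Put
\[
\widetilde\cF'=\cA^{0,\bullet}_{A'}\otimes_{\cO_{X_{A'}}}\cF',\qquad\widetilde\delta=\db\otimes1+1\otimes\delta.
\]
This module is flat over $A'$, we have $\widetilde\delta^2=1\otimes\delta^2$, and $\cF_0\to\widetilde\cF_0$ is a quasi-isomorphism.

We replace $\widetilde\cF'$ by an object of finite rank. Over $\CC$ this is Block's construction \cite{Bk}, see also \cite{BSW}.

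\begin{lem}\label{lem:model}
There are a graded smooth vector bundle $V$ of finite total rank on $X$, an operator $D$ of total degree one on $\cA^{0,\bullet}_{A'}(V)$ satisfying the Leibniz rule for $\db$, and an $\cA^{0,\bullet}_{A'}$-linear map $f\colon\cA^{0,\bullet}_{A'}(V)\to\widetilde\cF'$ of degree zero, with the following properties.
\begin{enumerate}
\item $D^2$ and $\widetilde\delta f-fD$ vanish modulo $I$, and $f_0$ is a quasi-isomorphism.
\item Under $f_0$, the map $D^2$ represents $R\varphi_*(\ob\circ\lambda)$.
\item $\sum_j(-1)^j\ch_p(V^j)=\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
On a compact manifold, a perfect complex of $\cA^0$-modules receives a quasi-isomorphism from a bounded complex of smooth vector bundles \cite[Expos\'e II, 2.3.2]{SGA}. Choose such a map $\bar f\colon V\to\cA^0\otimes_{\cO_X}\cF_0$.

We work over $A$ first. Let $\mathfrak a\subset\cA_A^{0,\bullet}$ be the nilpotent ideal generated by $\fm$ and the forms of positive degree. Choose any $D$ and $f$ which reduce modulo $\mathfrak a$ to the differential of $V$ and to $\bar f$. Put $a=D^2$ and $b=\widetilde\delta f-fD$. These maps are $\cA^{0,\bullet}_A$-linear, and
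\[
Da-aD=0,\qquad \widetilde\delta b+bD+fa=0.
\]
Suppose that they vanish modulo $\mathfrak a^k$, where $k\geq1$. By these identities and flatness, $(a,b)$ defines a cocycle in the complex
\[
\Hom_{\cA^0}\bigl(V,\ (\mathfrak a^k/\mathfrak a^{k+1})\otimes_{\cA^0}\mathrm{Cone}(\bar f)\bigr).
\]
This complex is acyclic, since $\mathfrak a^k/\mathfrak a^{k+1}$ is a vector bundle and taking global sections is exact on $\cA^0$-modules. If we add to $D$ and $f$ linear maps $a_1$ and $b_1$ which vanish modulo $\mathfrak a^k$, then modulo $\mathfrak a^{k+1}$ the pair $(a,b)$ changes by the coboundary
\[
(Da_1+a_1D,\ \widetilde\delta b_1-b_1D-fa_1).
\]
So we can make $(a,b)$ vanish modulo $\mathfrak a^{k+1}$. After finitely many steps, $a=b=0$ over $A$. The filtration by the degree of forms shows that $f_0$ is a quasi-isomorphism.

Now lift $D$ and $f$ arbitrarily to $A'$. This gives (1). Over $A'$, the map $b=\widetilde\delta f-fD$ has coefficients in $I$, and
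\[
\widetilde\delta b+bD=\widetilde\delta^2f-fD^2.
\]
So $b$ is a homotopy between $\widetilde\delta^2f_0$ and $f_0D^2$, which gives (2).

The left side of (3) is $\sum_i(-1)^i\ch_p(R^i\varphi_*\cO_C)$. For a coherent sheaf supported in codimension at least $p$, the class $\ch_p$ is the class of its codimension $p$ cycle \cite{AH}. For $\varphi_*\cO_C$ this cycle is $\varphi_*[C]$. The higher direct images are supported where the fibers of $\varphi$ have positive dimension, hence in dimension less than $r$. This gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Choose a connection on $V$ preserving the grading. Extend it $A'$-linearly, and let $\nabla$ be its $(1,0)$-part. Extend $D$ and $\nabla$ to forms of all types by the Leibniz rule. Then $\mathbb D=D+\nabla$ is an $A'$-linear superconnection on $V$.

The form $\str(\mathbb D^{2p})$ is closed, and its class does not depend on the superconnection \cite{Q}. The proof, by the Bianchi identity and the transgression formula, is unchanged when the coefficients lie in $A'$. Comparing with the ordinary connection and using Lemma \ref{lem:model}(3), we see that $\str(\mathbb D^{2p})$ represents a nonzero constant multiple of $\gamma$ in $H^{2p}(X)_{A'}$.

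Give a form of type $(a,b)$ with values in $\End^jV$ the bidegree $(a,b+j)$. The supertrace vanishes unless $j=0$, so it preserves bidegrees. We have
\[
\mathbb D^2=D^2+\Theta+\nabla^2,\qquad\Theta=D\nabla+\nabla D,
\]
with terms of bidegree $(0,2)$, $(1,1)$ and $(2,0)$. Expand the $p$-th power. A monomial with $i$ factors $D^2$ and $k$ factors $\nabla^2$ has first degree $p-i+k$. It vanishes for $i\geq2$, since $I^2=0$. So modulo $F^p$ only the monomials with $i=1$ and $k=0$ remain, and
\[
\str(\mathbb D^{2p})\equiv p\,\str(\Theta_0^{p-1}D^2)\pmod{F^p\cA^{2p}_{A'}}.
\]

The complex $\cA^{0,\bullet}(\End V)$ represents $R\mathcal Hom(E,E)$, and the supertrace represents the trace. Indeed, $(\cA^{0,\bullet}(V),D_0)$ is locally isomorphic to the Dolbeault complex of a bounded complex of holomorphic vector bundles \cite{Bk,BSW}. The operator $\nabla_0$ is a connection on each term of the complex of $\cO_X$-modules $\cA^{0,\bullet}(V)$. So its commutator $\Theta_0$ with the differential represents $\pm\at(E)$, see \cite[Section 3]{BF}. By Lemma \ref{lem:model}(2), the form $\str(\Theta_0^{p-1}D^2)$ represents $\pm\sigma_\varphi(\ob)$.
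\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:5}

We first construct $M$. The compact complex space $C$ has a versal deformation $\mathcal C\to B$ \cite{G}. The maps from fibers of $\mathcal C$ to fibers of $\mathfrak X$ are represented, through their graphs, by an open subspace of a relative Douady space over $B\times S$ \cite{Po}. Its germ at $\varphi$ carries a formally versal deformation of $\varphi$. So its completed local ring is a power series ring over the hull \cite{S} of the deformation functor. Choose holomorphic functions which agree to first order with the variables of this power series ring, and let $M$ be their zero space. Then $M$ carries a convergent deformation of $\varphi$ whose completion is the hull. In particular, the tangent space of $M_0$ is the space of first order deformations of $\varphi$ with fixed target.

Proposition \ref{prop:main} with $A'=A$ shows that $\gamma\in F^pH^{2p}(X)_A$ whenever $\varphi$ has a deformation over $A$. Applying this to all infinitesimal neighborhoods of the base point, we see that every germ $T\to S$ over which $\varphi$ deforms factors through $S_\gamma$. This holds in particular for $M$.

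The rest is the standard count of equations. We state it in a form that can be used again in Section \ref{sec:6}.

\begin{lem}\label{lem:count}
Let $S'\subset S$ be a closed subspace through which $M\to S$ factors, and let $W$ be a vector space of dimension $e$. Suppose that for every small extension $A'\to A$ over $S'$ and every deformation $\varphi_A$, there is an element $\ob\in W\otimes I$ such that $\varphi_A$ extends to $A'/I_1$ whenever $\ob\in W\otimes I_1$. Then $M$ is defined in $S'\times(\CC^\tau,0)$ by $e$ equations. If $\dim M_0\leq\tau-e$, then $M$ is flat over $S'$.
\end{lem}
\begin{proof}
Write $\cO_{M}=\cO/J$, where $\cO=\cO_{S'}\{x_1,\dots,x_\tau\}$ has maximal ideal $\fn$ and $J\subset\fm_{S'}\cO+\fn^2$. By the Artin--Rees lemma, $J\cap\fn^k\subset\fn J$ for large $k$. Put
\[
A'=\cO/(\fn J+\fn^k),\qquad A=\cO/(J+\fn^k).
\]
This is a small extension with kernel $I=J/\fn J$. Let $\varphi_A$ be induced from $M$. There is a subspace $I_1\subset I$ of dimension at most $e$ with $\ob\in W\otimes I_1$. So $\varphi_A$ extends to $A'/I_1$. By versality, $\cO_M\to A$ lifts to an $\cO_{S'}$-algebra map $\cO_M\to A'/I_1$.

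The resulting map $\cO\to A'/I_1$ kills $J$. It differs from the natural projection by an $\cO_{S'}$-derivation $\cO\to I/I_1$. Such a derivation kills $\fm_{S'}\cO+\fn^2$, and hence $J$. So the natural projection kills $J$ too, which means $I_1=I$. By Nakayama's lemma, $J$ is generated by $e$ elements.

If $\dim M_0\leq\tau-e$, these elements restrict to a regular sequence in $\CC\{x_1,\dots,x_\tau\}$. Then $M$ is flat over $S'$ by the local criterion for flatness.
\end{proof}

For a small extension over $S_\gamma$, Proposition \ref{prop:main} and the inclusion \eqref{eq:incl} give $\ob\in\ker\sigma_\varphi\otimes I$. By Proposition \ref{prop:ob}, the lemma applies with $S'=S_\gamma$ and $W=\ker\sigma_\varphi$. This proves Theorem \ref{thm:2}. If $\varphi$ is semiregular, then $M\cong S_\gamma\times(\CC^\tau,0)$, and the zero section gives a deformation over $S_\gamma$. This proves Theorem \ref{thm:1}.\qed

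\section{Criteria beyond semiregularity}\label{sec:6}

In this section $X$ and $C$ are compact K\"ahler manifolds, and the components $C_i$ of $C$ have dimension $r$. For use in the proof of Theorem \ref{thm:4}, we allow positive integer weights $m_i$ and put
\[
\gamma=\sum_im_i\,\varphi_*[C_i].
\]
Theorem \ref{thm:3} is the case $m_i=1$. By Section \ref{sec:5} applied to each component, $M\to S$ still factors through $S_\gamma$.

\subsection{The case of arbitrary dimension}
Let $\cN_\varphi$ be the complex $\mathcal T_C\to\varphi^*\mathcal T_X$ in degrees $-1,0$. For an immersion it is quasi-isomorphic to the normal bundle. We describe $H^1(C,\cN_\varphi)$ by contraction operators. Let $u$ be a $(0,1)$-form with values in $\varphi^*\mathcal T_X$, and $v$ a $(0,2)$-form with values in $\mathcal T_C$. They define derivations
\[
\iota_u\colon\cA_X^{a,b}\to\cA_C^{a-1,b+1},\qquad\iota_v\colon\cA_C^{a,b}\to\cA_C^{a-1,b+2},
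\]
the first along $\varphi^*$, which kill forms of type $(0,b)$ and act on $(1,0)$-forms by the natural pairing. The pair $(u,v)$ is a cocycle of the Dolbeault complex of $\cN_\varphi$ when
\begin{equation}\label{eq:cocycle}
\db\iota_v+\iota_v\db=0,\qquad\iota_u\db=\db\iota_u+\iota_v\varphi^*.
\end{equation}
It is a coboundary when
\begin{equation}\label{eq:cobound}
\iota_u=\db\iota_w+\iota_w\db+\iota_y\varphi^*,\qquad\iota_v=\iota_y\db-\db\iota_y
\end{equation}
for a smooth section $w$ of $\varphi^*\mathcal T_X$ and a $(0,1)$-form $y$ with values in $\mathcal T_C$.

A \emph{test pair} consists of forms $\alpha\in F^a\cA^k(X)$ and $\beta\in F^a\cA^{k-1}(C)$, for some $a\geq1$ and $k$, such that
\[
d\alpha=0,\qquad\varphi^*\alpha=d\beta.
\]
Their components of first degree $a$ satisfy $\db\alpha^a=0$ and $\varphi^*\alpha^a=\db\beta^a$. So $\iota_u\alpha^a-\iota_v\beta^a$ is $\db$-closed under \eqref{eq:cocycle}. Under \eqref{eq:cobound} it equals $\db(\iota_w\alpha^a+\iota_y\beta^a)$. Thus the class $\nu\in H^1(C,\cN_\varphi)$ of $(u,v)$ determines an element
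\[
\langle\nu;\alpha,\beta\rangle=[\iota_u\alpha^a-\iota_v\beta^a]\in H^{a-1,k-a+1}(C).
\]

\begin{defn}
Let $R\subset H^*(C,\CC)$ be the Hodge substructure
\[
R=\varphi^*\{x\in H^*(X,\CC)\mid x\cup\gamma=0\}.
\]
We define $W_\varphi$ as the space of $\nu\in H^1(C,\cN_\varphi)$ such that $\langle\nu;\alpha,\beta\rangle\in R$ for every test pair.
\end{defn}

If $\alpha$ is a closed form of type $(r+1,r-1)$, then $(\alpha,0)$ is a test pair. The functional $\sum m_i\int_{C_i}$ kills $R$, since its value on $\varphi^*x$ is $\int_Xx\cup\gamma$. Hence
\begin{equation}\label{eq:top}
\sum_im_i\int_{C_i}\iota_u\alpha=0\qquad\text{for all }[(u,v)]\in W_\varphi.
\end{equation}

The key point is that test pairs can be lifted using only the Hodge condition on $\gamma$. We need the following remark.

\begin{lem}\label{lem:linear}
Let $H_1\xrightarrow{f}H_2\xrightarrow{g}H_3$ be a complex of finite free modules over a local ring, which is exact modulo the maximal ideal. Then $\ker f$ is a direct summand, and its formation commutes with base change.
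\end{lem}
\begin{proof}
Write $H_1=N\oplus H_1'$ and $H_2=N\oplus H_2'$ so that $f=\mathrm{id}\oplus f'$ with $f'_0=0$. By exactness, $g|_{H_2'}$ is injective modulo the maximal ideal, hence injective. Since $gf'=0$, we get $f'=0$.
\end{proof}

\begin{prop}\label{prop:W}
The hypothesis of Lemma \ref{lem:count} holds with $S'=S_\gamma$ and $W=W_\varphi$.
\end{prop}
\begin{proof}
Let $A'\to A$ be a small extension over $S_\gamma$, and let $\varphi_A$ be a deformation. We use the bigraded forms of Section \ref{sec:4} on $X_{A'}$ and on $C_A$.

\smallskip
\emph{Step 1: the obstruction.} This is the Dolbeault form of Horikawa's obstruction class, compare \cite{I}. By Taylor's formula, an $A$-algebra map $\varphi^{-1}\cA^0_X\otimes A\to\cA^0_C\otimes A$ lifting $\varphi^*$ is given locally by arbitrary lifts of the images of coordinates. There is a unique such map which equals $\varphi_A^*$ on $\cO_{X_A}$ and $\varphi^*$ on the antiholomorphic functions of $X$. It induces a map $\psi_A$ on forms which preserves types.

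The local lifts of this map to $A'$ form a torsor under a fine sheaf, so there is a global lift. It induces a map $\psi$ on forms which commutes with $d$. Being a map between resolutions of the constant sheaves $A'$, it induces $\varphi^*\otimes1$ on cohomology. Also lift the bundle of $(1,0)$-forms of $C_A$ to a subbundle of $\cA_C^1\otimes A'$, not necessarily integrable. Together with the complement $\cA_C^{0,1}\otimes A'$, it defines a bigrading of the forms on $C$ over $A'$.

The components of $\psi$ which change the type have coefficients in $I$, and $I^2=0$. So the only component of $\psi$ which lowers the first degree has bidegree $(-1,1)$, and it is a derivation $\iota_u$. Similarly, on $C$ we have $d=\partial+\db+\iota_v$. Both $u$ and $v$ have coefficients in $I$. The identities $d^2=0$ and $\psi d=d\psi$ give \eqref{eq:cocycle}. Put
\[
\ob=[(u,v)]\in H^1(C,\cN_\varphi)\otimes I.
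\]

Let $w$ and $y$ have coefficients in $I$. If we replace $\psi$ by $\psi+d\iota_w+\iota_wd$ and move the subbundle by $1-\iota_y$, then $(u,v)$ changes by the coboundary \eqref{eq:cobound}. So if $\ob$ vanishes modulo $I_1$, we can arrange that $u=v=0$ over $A'/I_1$. The equation $v=0$ says that the subbundle is integrable, so it defines a deformation of $C$. The equation $u=0$ says that $\psi$ maps holomorphic functions to holomorphic functions. Thus $\varphi_A$ extends to $A'/I_1$.

\smallskip
\emph{Step 2: lifting a test pair.} Let $(\alpha,\beta)$ be a test pair. Consider the complexes of free modules
\begin{gather*}
F^aH^k(X)_A\xrightarrow{\varphi^*}F^aH^k(C)_A\to\coker(\varphi^*)\otimes A,\\
F^aH^k(X)_{A'}\xrightarrow{\cup\gamma}F^{a+p}H^{k+2p}(X)_{A'}\to\coker(\cup\gamma)\otimes A',
\end{gather*}
where the cokernels are taken on complex cohomology. The first is defined because $\varphi_A$ exists, and the second because $\gamma\in F^p$ over $A'$. Both are exact modulo the maximal ideal, by strictness of morphisms of Hodge structures. So Lemma \ref{lem:linear} applies to both.

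By the first complex, $[\alpha]$ lifts to a class $x_A\in F^aH^k(X)_A$ with $\varphi^*x_A=0$. The projection formula gives $x_A\cup\gamma=0$. By the second complex, $x_A$ lifts to a class $x'\in F^aH^k(X)_{A'}$ with $x'\cup\gamma=0$. In particular,
\begin{equation}\label{eq:inR}
\varphi^*x'\in R\otimes A'.
\end{equation}

By degeneration, the cohomology of the complex $F^a\cA^\bullet$ is $F^aH^\bullet$, over each of our rings and for both $X$ and $C$. So $x'$ is represented by a closed form $\alpha'$ in $F^a$. After adding the differential of a form in $F^a$, we may assume that $\alpha'$ reduces to $\alpha$. Since $\varphi^*x_A=0$, we have $\psi_A(\alpha')=d\beta_A$ over $A$, with $\beta_A$ in $F^a$. The reduction of $\beta_A$ differs from $\beta$ by a closed form in $F^a$, and such forms lift to closed forms in $F^a$ over $A$. So we may assume that $\beta_A$ reduces to $\beta$. Lift $\beta_A$ to any form $\beta'$ in $F^a$ over $A'$.

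\smallskip
\emph{Step 3: the pairing.} The form $\eta=\psi(\alpha')-d\beta'$ is closed and vanishes modulo $I$. By Step 1, it lies in $F^{a-1}\cA^k(C)\otimes I$, and its component of first degree $a-1$ is $\iota_u\alpha^a-\iota_v\beta^a$. Its class is $\varphi^*x'$, so \eqref{eq:inR} gives $[\eta]\in R\otimes I$. Since $R$ is a Hodge substructure, the component of $[\eta]$ of type $(a-1,k-a+1)$ also lies in $R\otimes I$. This component is $\langle\ob;\alpha,\beta\rangle$. Hence $\ob\in W_\varphi\otimes I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The first part follows from Proposition \ref{prop:W} and Lemma \ref{lem:count}. For an immersion, $\int_C\iota_u\alpha$ is a nonzero constant multiple of the Serre pairing of $\sigma_\varphi(\nu)$ with $[\alpha]$, by Proposition \ref{prop:compare}. So \eqref{eq:top} gives $W_\varphi\subset\ker\sigma_\varphi$.

For the last claim, let $C$ be a fiber of the Albanese map of a bielliptic surface $X$. Then $H^1(C,\cN_\varphi)=\CC$ and $H^2(X,\cO_X)=0$, so $\ker\sigma_\varphi\neq0$. Let $\alpha$ be a nonzero holomorphic $1$-form pulled back from the Albanese curve. Then $(\alpha,0)$ is a test pair, and pairing with it is an isomorphism $H^1(C,\cN_\varphi)\to H^{0,1}(C)$. Since $\varphi^*H^1(X,\CC)=0$, we get $W_\varphi=0$.
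\end{proof}

The following shows that the criterion is exact for a whole class of maps in the setting of \cite{N}. For embedded divisors with $H^1(X,\cO_X)=H^2(X,\cO_X)=0$, the equivalence of (1) and (3) is contained in \cite[Section 2]{BD}, which builds on work of Ran.

\begin{cor}\label{cor:CY}
Let $\cK_X$ be trivial, and let $\varphi$ be an immersion of codimension one. The following are equivalent.
\begin{enumerate}
\item Every $x\in H^{n-1,1}(X)$ with $x\cup\gamma=0$ satisfies $\varphi^*x=0$.
\item $W_\varphi=0$.
\item For every deformation $\mathfrak X\to S$ of $X$ in which $\gamma$ remains Hodge, $\varphi$ has a deformation over $S$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\Omega$ be a holomorphic volume form. It identifies $\cN_\varphi$ with $\cK_C$. So pairing with $(\Omega,0)$ is an isomorphism $H^1(C,\cN_\varphi)\to H^{n-1,1}(C)$. Condition (1) says that $R\cap H^{n-1,1}(C)=0$, so it implies (2). By Proposition \ref{prop:W} and Lemma \ref{lem:count}, (2) implies (3).

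Assume (3), and write $x=\iota_\xi\Omega$ with $\xi\in H^1(X,\mathcal T_X)$. Since $\Omega\cup\gamma=0$ for reasons of type, $x\cup\gamma=-\Omega\cup\iota_\xi\gamma$. So $x\cup\gamma=0$ implies $\iota_\xi\gamma=0$ in $H^2(X,\cO_X)$. This means that $\gamma$ remains Hodge in the first order deformation given by $\xi$. Then $\varphi$ extends to this deformation, so $\xi$ maps to zero in $H^1(C,\cN_\varphi)$. Under the isomorphism above, the image of $\xi$ is $\varphi^*x$.
\end{proof}

Theorem \ref{thm:3} also covers Lagrangian immersions. For embeddings the conclusion is due to Voisin \cite{V}, see also \cite{R}.

\begin{cor}
Let $X$ carry a holomorphic symplectic form $\Omega$, let $C$ be connected, and let $\varphi$ be a Lagrangian immersion. Then $W_\varphi=0$, so $M$ is smooth over $S_\gamma$.
\end{cor}
\begin{proof}
Pairing with $(\Omega,0)$ is an isomorphism $H^1(C,\cN_\varphi)\to H^{1,1}(C)$. A class in $R\cap H^{1,1}(C)$ lies in the subring $\varphi^*H^*(X,\CC)$ and is orthogonal to it. This subring contains a K\"ahler class and is stable under conjugation. So the class is zero if $r=1$. If $r\geq2$, it is primitive, and it vanishes by the Hodge--Riemann relations.
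\end{proof}

\subsection{The case $n=2$}
Here we use the flatness statement of Lemma \ref{lem:count}.

\begin{prop}\label{prop:surface}
Let $n=2$, and let $\varphi\colon C\to X$ be the normalization of a reduced curve $Y\subset X$. If \eqref{eq:N} holds, then $M$ is flat over $S_\gamma$, for any choice of the weights.
\end{prop}
\begin{proof}
The complex $\cN_\varphi$ is quasi-isomorphic to the sheaf $\coker d\varphi$, which may have torsion, and $\tau=h^0(\cN_\varphi)$. Put $\Lambda=\cK_C\otimes\varphi^*\cK_X^{-1}$. It has the same rank and degree as $\cN_\varphi$, so $\chi(\cN_\varphi)=\chi(\Lambda)$.

A holomorphic $2$-form $\alpha$ on $X$ gives by contraction a homomorphism $\cN_\varphi\to\cK_C$. This vanishes only if $\alpha$ maps to zero in $H^0(C,\varphi^*\cK_X)$. By Serre duality and \eqref{eq:N}, the equations \eqref{eq:top} therefore impose $h^0(\varphi^*\cK_X)=h^1(\Lambda)$ independent conditions on $H^1(C,\cN_\varphi)$. Hence
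\[
\tau-\dim W_\varphi\geq\chi(\cN_\varphi)+h^1(\Lambda)=h^0(\Lambda).
\]
By Proposition \ref{prop:W} and Lemma \ref{lem:count}, it suffices to show that $\dim M_0\leq h^0(\Lambda)$. This is the estimate of Arbarello and Cornalba (see \cite{DS}), and we recall its proof.

For $z\in M_0$, let $\varphi_z\colon C_z\to X$ be the corresponding map. The cycles $\varphi_{z*}[C_z]$ define a holomorphic map $c$ from the reduction of $M_0$ to the cycle space of $X$ \cite{Ba}. Suppose that $c$ is constant along an arc $\Delta\to M_0$ through the base point. The family of curves over $\Delta$ is a smooth surface, and it maps to $Y\times\Delta$ by a finite bimeromorphic map. So it is the normalization $C\times\Delta$, and the deformation is trivial. Since $\varphi$ has no infinitesimal automorphisms, the hull pro-represents its deformation functor, and so the arc is constant. Hence the base point is isolated in its fiber, and $c$ has finite fibers after shrinking $M_0$.

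Put $\Lambda_z=\cK_{C_z}\otimes\varphi_z^*\cK_X^{-1}$. Let $Z$ be the smooth part of a component of the reduction of $M_0$. The wedge product of the velocity of $\varphi_z$ with $d\varphi_z$ gives a linear map $T_zZ\to H^0(\Lambda_z)$. Suppose that it has a kernel at general points. Integrating a vector field in the kernel, we get a disk in $Z$ over which the total family maps to $X$ with rank at most one. Then $c$ is constant on this disk, which is a contradiction. So $\dim Z\leq h^0(\Lambda_z)\leq h^0(\Lambda)$ by semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
A component on which $\varphi$ is constant deforms along a section of $\pi$, so we may discard such components. Write $\varphi=\bar\varphi\circ h$, where $\bar\varphi\colon\bar C\to X$ is the normalization of the reduced image and $h$ is finite and surjective. The map $h^*\colon H^0(\bar\varphi^*\cK_X)\to H^0(\varphi^*\cK_X)$ is injective, so $\bar\varphi$ also satisfies \eqref{eq:N}. We have $\gamma=\sum m_i\bar\varphi_*[\bar C_i]$, where $m_i$ is the degree of $h$ over $\bar C_i$.

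By Proposition \ref{prop:surface}, the deformation space of $\bar\varphi$ is flat over $S_\gamma=S$. So it contains an arc through the base point which does not lie in the central fiber. This gives a deformation of $\bar\varphi$ after a base change $t\mapsto t^k$. Choose disjoint sections of the resulting family of curves through the branch points of $h$. Their complement is topologically a product, so the covering $h$ extends over the family with the same ramification. The composite is a deformation of $\varphi$.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:7}

\begin{exa}
\emph{The base change in Theorem \ref{thm:4} is needed.} Let $b(s)$ be a polynomial of degree $12$ with simple roots and $b(0)=0$. Consider the elliptic K3 surfaces $y^2=x^3+tx+b(s)$ for small $t$. Let $\varphi$ be the normalization of the cuspidal fiber at $s=t=0$. Then \eqref{eq:N} holds, and the fiber class remains Hodge. A deformation over the $t$-disk would map onto singular fibers over points $s(t)$ depending holomorphically on $t$. This would give $4t^3+27b(s(t))^2=0$, which is impossible.
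\end{exa}

\begin{exa}
\emph{For $n=3$, condition \eqref{eq:N} does not suffice for maps which are not immersions.} Let $X$ be the Fermat cubic threefold. Its hyperplane section $x_0+x_1=0$ is a cone over a smooth plane cubic. Let $C$ be the blow-up of this cone at the vertex. Then $\varphi^*\cK_X^{-1}$ is nef and big, so $H^1(C,\varphi^*\cK_X)=0$ by Kawamata--Viehweg vanishing. Thus \eqref{eq:N} holds. The class $\gamma$ is the hyperplane class, which remains Hodge in every family of cubics.

Since $\gamma$ generates $H^2(X,\mathbb Z)$, a deformation of $\varphi$ maps an irregular surface birationally onto an integral hyperplane section. An integral cubic surface is rational unless it is a cone over a smooth cubic. Cones have codimension $7$ among cubic surfaces, and hyperplanes depend on $4$ parameters. So a general cubic threefold has no such section, and $\varphi$ does not deform along a general disk, even after base change.
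\end{exa}

\begin{exa}
\emph{Theorem \ref{thm:1} fails for general compact complex threefolds, even for smooth embedded divisors.} Let $N$ be the circle bundle over $\CC/\mathbb Z[i]$ with a real connection form whose differential is $\frac i2dz\wedge d\bar z$. On $N\times N$, let $\theta_1,\theta_2$ be the two connection forms, and put $a=dz_1$, $b=dz_2$ and $\theta=\theta_1+i\theta_2$. Then
\[
d\theta=\tfrac i2\,(a\wedge\bar a+i\,b\wedge\bar b).
\]
This lies in the ideal generated by $a+t\bar b$ and $b-it\bar a$. So for a small disk $\Delta$, the forms
\[
a+t\bar b,\qquad b-it\bar a,\qquad\theta,\qquad dt
\]
span the $(1,0)$-forms of an integrable complex structure on $N\times N\times\Delta$. Let $X$ be the fiber $t=0$, and $C\subset X$ the divisor $z_1=0$. Its class is $[d\theta_1]=0$, so it remains Hodge.

The closed form $a\wedge b\wedge\theta$ trivializes $\cK_X$, and $a$ trivializes the conormal bundle of $C$. The surface $C\cong S^1\times N$ has first Betti number $3$, so $h^1(\cO_C)=2$ \cite[Chapter IV, Section 2]{BHPV}. The forms $\bar b$ and $\bar\theta$ are $\db$-closed on $X$. Their classes on $C$ are independent, since $b\wedge\theta$ is holomorphic on $C$ and $\int_Cb\wedge\theta\wedge\bar b\wedge\bar\theta\neq0$. Hence \eqref{eq:N} holds, and $C$ is semiregular.

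However, the Kodaira--Spencer class maps to $\pm[\bar b]\neq0$ in $H^1(C,\cN_\varphi)=H^1(C,\cO_C)$. So $C$ does not deform even to first order. No such example exists for $n=2$, since the Fr\"olicher spectral sequence of every compact complex surface degenerates at $E_1$ \cite[Chapter IV, Section 2]{BHPV}.
\end{exa}

\end{document}
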